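\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\td}{\operatorname{trdeg}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\kk}{\widehat{k}}

\begin{document}

\title[Minimally almost periodic topologies on non-Abelian groups]{Minimally almost periodic and extremely amenable group topologies: The Protasov--Comfort problem beyond Abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 22A05, 54H11; Secondary 20F70, 20G15, 37B05}
\keywords{Von Neumann radical, extremely amenable group, exotic group, verbal topology, linear group}

\begin{abstract}
A countable group that is not a finite union of proper solution sets of equations admits an extremely amenable Hausdorff group topology with no nontrivial unitary representations. It follows that a countable linear, acylindrically hyperbolic, nilpotent or metabelian group admits a minimally almost periodic topology if and only if it has no proper subgroup of finite index that is closed in the verbal topology. This criterion fails for solvable groups of derived length three. For countable linear and acylindrically hyperbolic groups we find all possible von Neumann radicals. We also show that every linear group with connected Zariski closure, of any cardinality and over any field, admits a metrizable extremely amenable topology.
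\end{abstract}

\maketitle

\section{Introduction}

{\bf I. Questions and History.} The von Neumann radical $\mathbf n(G)$ of a topological group $G$ is the intersection of the kernels of its continuous finite-dimensional unitary representations. The group is \emph{minimally almost periodic} (MinAP) if $\mathbf n(G)=G$ and \emph{maximally almost periodic} (MAP) if $\mathbf n(G)=\{1\}$. When we say that a group admits a topology, we mean a Hausdorff group topology.

Two stronger forms of minimal almost periodicity will be used. A \emph{$G$-flow} is a nonempty compact Hausdorff space with a continuous action of $G$. The group $G$ is \emph{extremely amenable} if every $G$-flow has a fixed point. It is \emph{exotic} if all its strongly continuous unitary representations are trivial. We say that $G$ has \emph{property} (E) if it is both extremely amenable and exotic. The first nontrivial examples are due to Herer and Christensen \cite{HC}; see \cite{Pe} for the general theory.

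The basic obstruction to such topologies is algebraic. A \emph{word} over $G$ is an element $w$ of the free product $G*\langle x\rangle$; words in several variables are defined similarly. The solution sets $\{g\in G:w(g)=1\}$ form a subbase for the closed sets of the \emph{verbal topology} of $G$ \cite{Ma,Br}. It is also called the Zariski topology, a name that we reserve for algebraic geometry. Translations are verbal homeomorphisms, and a verbally closed set is closed in every Hausdorff group topology. Hence every verbally closed subgroup of finite index contains $\mathbf n(G)$.

Protasov and Comfort asked which Abelian groups admit a MinAP topology. After the work of Ajtai, Havas and Koml\'os \cite{AHK} and of Protasov and Zelenyuk (see \cite{PZ}), Gabriyelyan \cite{Ga} settled the countable and the bounded cases. Dikranjan and Shakhmatov completed the solution.

\begin{itemize}
\item[] {\bf Theorem A.} \cite{Ga,DS} {\it A subgroup of an Abelian group $G$ is the von Neumann radical of some Hausdorff group topology if and only if it lies in all verbally closed subgroups of finite index. In particular, $G$ admits a MinAP topology if and only if it has no proper verbally closed subgroup of finite index.}
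\end{itemize}

Extremely amenable topologies were found on $\mathbb Z$ by Glasner \cite{Gl} and on countable unbounded Abelian groups by Melleray and Tsankov \cite{MT}. Further Abelian groups with property (E) appear in \cite{CL}.

The proofs of Theorem A use characters and the structure theory of Abelian groups. The questions themselves make sense for all groups.

\begin{itemize}
\item[] {\bf Question 1.} {\it Which groups admit a MinAP topology?}
\item[] {\bf Question 2.} {\it Which groups admit an extremely amenable topology?}
\item[] {\bf Question 3.} {\it Which normal subgroups of a given group occur as von Neumann radicals of Hausdorff, or of complete Hausdorff, group topologies?}
\end{itemize}

The non-Abelian results known to us concern particular families. Shakhmatov and Ya\~nez constructed metrizable MinAP topologies on the free group of countably infinite rank, and Ya\~nez made them topologically simple; see \cite{Ya}. Other examples arise as dense subgroups of large transformation groups. For instance, many groups acting on trees embed densely in isometry groups of Urysohn spaces \cite{FLMM}. We know of no earlier general criterion, nor of an answer to Question 2 for $\mathrm{SL}_3(\mathbb Z)$.

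\medskip
{\bf II. Main results.} A subgroup $N$ of $G$ is \emph{irreducible} if it is an irreducible subspace of $G$ in the verbal topology. Explicitly, whenever finitely many solution sets of words over $G$ cover $N$, one of them contains $N$. We call $G$ irreducible if this holds for $N=G$.

\begin{theorem}\label{t1}
Every countable irreducible group admits a topology with property {\rm(E)}. The topology can be chosen to be metrizable, and it can be chosen to be complete.
\end{theorem}

This gives the following answer to Questions 1 and 2.

\begin{theorem}\label{t2}
Let $G$ be a countable group which is linear over a field, acylindrically hyperbolic, nilpotent or metabelian, or whose verbal topology is Noetherian. The following are equivalent:
\begin{enumerate}
\item $G$ admits a MinAP topology;
\item $G$ admits an extremely amenable topology;
\item $G$ admits a complete topology with property {\rm(E)};
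\item $G$ is a dense subgroup of a Polish group with property {\rm(E)};
\item $G$ has no proper verbally closed subgroup of finite index.
\end{enumerate}
There is a countable solvable group of derived length three which satisfies {\rm(5)} but not {\rm(1)}.
\end{theorem}

Call $G$ \emph{almost irreducible} if it has an irreducible verbally closed subgroup $G^0$ of finite index. Then $G^0$ is the least verbally closed subgroup of finite index, because the cosets of any such subgroup form a finite closed cover of $G^0$. In particular, $G^0$ is unique and normal. All linear groups and all acylindrically hyperbolic groups are almost irreducible (Theorem \ref{ta1}). For countable almost irreducible groups we answer Question 3.

\begin{theorem}\label{t3}
Let $G$ be a countable almost irreducible group. A normal subgroup $H$ is the von Neumann radical of some Hausdorff group topology on $G$ if and only if $H\subseteq G^0$ and the discrete group $G/H$ is MAP.

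In this case the topology can be chosen so that $H$ fixes a point in every $G$-flow and acts trivially in every continuous unitary representation of $G$. In addition, it can be chosen to be metrizable or to be complete.
\end{theorem}

For linear groups the existence theorem holds without countability. Zariski closures are taken over an algebraic closure of the field.

\begin{theorem}\label{t4}
Let $K$ be any field and let $G$ be a subgroup of $\GL_n(K)$ with connected Zariski closure. Then $G$ admits a metrizable topology with property {\rm(E)}.
\end{theorem}

Intersecting a linear group with the identity component of its Zariski closure, we get:

\begin{cor}
Every linear group has a normal subgroup of finite index which admits a metrizable extremely amenable topology.
\end{cor}

The next two corollaries give explicit cases.

\begin{cor}\label{c2}
The groups $\mathrm{SL}_n(\mathbb Z)$ and all countable torsion-free locally nilpotent groups embed densely in Polish groups with property {\rm(E)}.
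\end{cor}

\begin{cor}\label{c3}
A countable acylindrically hyperbolic group admits a MinAP topology if and only if all its finite normal subgroups are central.
\end{cor}

\section{The scheme of the proofs}\label{s2}

{\bf 1. Reduction to finite graphs.} A \emph{pattern} $\Gamma$ over a group $G$ is a finite simple graph in which every edge $e$ has an orientation and a label $c_e\in G$. An \emph{assignment} is a map $v\mapsto a_v$ from the vertices to $G$. Its \emph{error} on an edge $e$ from $u$ to $v$ is
\begin{equation}\label{err}
t_e=a_va_u^{-1}c_e^{-1},\qquad\text{so that}\qquad a_v=t_ec_ea_u.
\end{equation}
Working outwards from a root in each tree, we see that
\begin{equation}\label{forest}
\text{the errors on the edges of a forest can be prescribed arbitrarily.}
\end{equation}
We say that finite sets $T_m$ \emph{tend to} $1$ if every neighborhood of $1$ contains $T_m$ for all large $m$.

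\begin{pro}\label{p1}
For every countable group $H$ there are patterns $\Gamma_m$ over $H$, $m\ge1$, of girth greater than $(m+1)^m$, with the following property. Let $G$ be a topological group containing $H$, and suppose that the $\Gamma_m$ have assignments in $G$ whose sets of errors tend to $1$. Then $H$ fixes a point in every $G$-flow and acts trivially in every continuous unitary representation of $G$.
\end{pro}

The patterns come from two classical theorems.

\begin{itemize}
\item[] {\bf Theorem B.} \cite{EH} {\it For all $r\ge2$ and $m,l\ge1$ there is a finite $r$-uniform hypergraph whose incidence graph has girth greater than $l$, and such that every coloring of its vertices with $m$ colors has a monochromatic hyperedge.}
\item[] {\bf Theorem C.} \cite{LPS} {\it There are finite connected $14$-regular graphs of arbitrarily large girth whose second largest adjacency eigenvalue is at most $2\sqrt{13}$.}
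\end{itemize}

The use of sparse hypergraphs to impose a Ramsey property without creating local obstructions is familiar from the work of Ne\v set\v ril and R\"odl \cite{NR}. For the passage from Ramsey properties to fixed points, see \cite{Pe}.

\medskip
{\bf 2. Construction of a topology.} We build neighborhoods of $1$ in finite stages, following Markov's method \cite{Ma}. To keep the topology Hausdorff, the errors added at a given stage must satisfy finitely many inequations. Each inequation involves so few edges that they form a forest, so it can be satisfied by (\ref{forest}). Irreducibility lets us satisfy all of them at once. As with the $T$-sequences of \cite{PZ,Ga}, completeness is obtained by taking the finest group topology in which the errors tend to $1$.

\medskip
{\bf 3. Passage to uncountable groups.} For linear groups we carry out a similar construction on a countable subfield. It is a variant of the inductive ring topologies of Kiltinen \cite{Ki} and Podewski \cite{Po}, arranged so that the completion is an algebraically closed field. We then represent the remaining matrix entries by random elements of this completion. Dense embeddings into groups of step functions were used in the Abelian case in \cite{DS}. The pieces are joined by the following standard facts.

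\begin{lemma}\label{perm}
\begin{enumerate}
\item Property {\rm(E)} passes to continuous homomorphic images and to directed unions of subgroups.
\item A dense subgroup of $G$ has {\rm(E)} if and only if $G$ does.
\item If $G=AB$, where the subgroups $A,B$ have {\rm(E)} and $B$ is normal, then $G$ has {\rm(E)}.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the definitions and compactness. For (2), flows and representations are continuous homomorphisms to homeomorphism groups of compact spaces and to unitary groups. These groups are complete in their two-sided uniformities, so such homomorphisms extend from dense subgroups. The other direction follows by continuity. For (3), the $B$-fixed points of a $G$-flow form an $A$-flow, and a representation trivial on $A$ and $B$ is trivial.
\end{proof}

Section \ref{s3} contains the algebra. Proposition \ref{p1} and Theorems \ref{t1}--\ref{t3} are proved in Section \ref{s4}, and Theorem \ref{t4} in Section \ref{s5}.

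\section{Algebraic theorems}\label{s3}

\begin{lemma}\label{many}
Let $N$ be an irreducible subgroup of $G$ and let $D$ be a verbally dense subset of $N$. Let $w_1,\dots,w_s$ be words over $G$ in $r$ variables, none identically $1$ on $N^r$. Then there is $a\in D^r$ with $w_i(a)\ne1$ for all $i$.
\end{lemma}

\begin{proof}
Choose $b^i\in N^r$ with $w_i(b^i)\ne1$. For $l=1,\dots,r$ in turn, choose $a_l\in D$ in all the sets
\[
\{x\in N:w_i(a_1,\dots,a_{l-1},x,b^i_{l+1},\dots,b^i_r)\ne1\},\qquad 1\le i\le s.
\]
These sets are open in $N$, and by induction the $i$th one contains $b^i_l$. Their intersection is therefore nonempty and open, so it meets $D$.
\end{proof}

An acylindrically hyperbolic group $G$ has a largest finite normal subgroup $R(G)$ \cite{DGO}, and $G/R(G)$ is again acylindrically hyperbolic \cite{MO}. We use the following result of Hull and Osin.

\begin{itemize}
\item[] {\bf Theorem D.} \cite{HO} {\it If $G$ is acylindrically hyperbolic and $R(G)=\{1\}$, then no nontrivial element of $G*\langle x\rangle$ is identically $1$ on $G$.}
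\end{itemize}

\begin{theorem}\label{ta1}
\begin{enumerate}
\item A group with Noetherian verbal topology is almost irreducible.
\item Every linear group is almost irreducible. If its Zariski closure is connected, it is irreducible.
\item An acylindrically hyperbolic group $G$ is almost irreducible, and $G^0$ is the centralizer of $R(G)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (1) and (2) are standard; compare \cite{Br}.

(1) There are finitely many irreducible components, so some point lies in exactly one of them. By homogeneity the components are disjoint. Let $N$ be the component containing $1$. Then $g^{-1}N=N$ for $g\in N$. Thus $N$ is a closed subgroup, and its cosets are the components.

(2) The verbal topology is coarser than the induced Zariski topology. The latter is Noetherian, and it is irreducible if the closure is connected.

(3) Put $R=R(G)$ and $\bar G=G/R$. In the free product $\bar G*\langle x\rangle$, a nontrivial normal subgroup has trivial centralizer. So for nontrivial words $w_1,w_2$ there is a word $u$ with $[w_1,uw_2u^{-1}]\ne1$. The solution set of this commutator contains those of $w_1$ and $w_2$. By induction and Theorem D, $\bar G$ is irreducible. In particular, its subgroups of finite index are verbally dense.

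The centralizer $C$ of $R$ is verbally closed and has finite index in $G$. Let $w_1,\dots,w_s$ be words over $G$, none identically $1$ on $C$. We need a point of $C$ at which all of them differ from $1$. A word in the normal closure of $R$ in $G*\langle x\rangle$ is constant on $C$, so such words may be discarded. The others have nontrivial images in $\bar G*\langle x\rangle$. By Theorem D and the preceding paragraph, these images all differ from $1$ at some point of $CR/R$.
\end{proof}

Nilpotent and metabelian groups need not have Noetherian verbal topology, so they require a different argument. For $f:G\to G$ and $h\in G$ put $\partial_hf(x)=f(hx)f(x)^{-1}$. The map $f$ is \emph{polynomial} if there is $d$ such that $\partial_{h_1}\cdots\partial_{h_d}f\equiv1$ for all $h_1,\dots,h_d\in G$.

\begin{itemize}
\item[] {\bf Theorem E.} \cite{Le} {\it If $G$ is nilpotent, the polynomial maps $G\to G$ form a group under pointwise multiplication.}
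\end{itemize}

The right-handed convention of \cite{Le} becomes ours on passing to the opposite group.

\begin{theorem}\label{ta2}
A nilpotent or metabelian group $G$ with no proper verbally closed subgroup of finite index is irreducible.
\end{theorem}

\begin{proof}
Since $G$ is amenable, there is a left invariant finitely additive probability measure $\mu$ on all subsets of $G$. Call a word map $f:G\to G$ \emph{good} if either $f\equiv1$ or $\mu(f^{-1}(1))=0$. It suffices to prove that all word maps are good.

{\it Step 1. Suppose that for every $h\in G$ there is $c\in G$ such that the word map
\[
f_h(x)=f(hx)\,cf(x)^{-1}c^{-1}
\]
is good. Then $f$ is good.}

Let $Z=f^{-1}(1)$ have positive measure. The subgroup $S=\{h:hZ=Z\}$ is verbally closed, since it is defined by the equations $f(hz)=f(h^{-1}z)=1$, $z\in Z$. The map $f_h$ equals $1$ on $Z\cap h^{-1}Z$. If this set has positive measure, then $f_h\equiv1$, and hence $h\in S$. Thus distinct left translates of $Z$ have null intersections, and $[G:S]\le1/\mu(Z)$. By hypothesis $S=G$, so $Z=G$.

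{\it Step 2. Nilpotent groups.} Constants and the identity map are polynomial. By Theorem E, so are all word maps. Apply Step 1 with $c=1$ and use induction on $d$.

{\it Step 3. Metabelian groups.} Write $A=[G,G]$ additively. Conjugation makes $A$ a module over the commutative ring $\mathbb Z[G/A]$. Let $\mathcal D$ be the module of maps $G\to A$ generated by the maps $x\mapsto[x,g]=xgx^{-1}g^{-1}$, $g\in G$. Every $D\in\mathcal D$ satisfies $D(hx)=h\cdot D(x)+D(h)$. Consider the word maps given by finite sums
\begin{equation}\label{met}
f(x)=\sum_{i\in\mathbb Z}x^i\cdot\bigl(a_i+D_i(x)\bigr),\qquad a_i\in A,\ D_i\in\mathcal D.
\end{equation}
For $l\in\mathbb Z$ we have
\[
f(hx)-h^l\cdot f(x)=\sum_i x^i\cdot\bigl((h^i-h^l)a_i+h^iD_i(h)+(h^{i+1}-h^l)D_i(x)\bigr).
\]
If some $D_i\ne0$, the choice $l=i+1$ reduces the number of nonzero $D_i$. If all $D_i$ vanish and some $a_i\ne0$, the choice $l=i$ reduces the number of nonzero $a_i$. By lexicographic induction and Step 1 with $c=h^l$, all maps (\ref{met}) are good.

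The commutator subgroup of $G*\langle x\rangle$ is normally generated by $A$ and the words $[x,g]$. Hence its elements induce maps of the form (\ref{met}). For any word $w$, the word $\partial_hw$ has exponent sum zero in $x$, so $\partial_{h'}\partial_hw$ belongs to this commutator subgroup. Two more applications of Step 1 show that $w$ is good.
\end{proof}

The last lemma of this section is a stabilizer argument of the kind used in the theory of stable groups. Let $K$ be algebraically closed, let $G\subseteq\GL_n(K)$ be a subgroup, and let $\kappa$ be an infinite cardinal. The Zariski closed subgroups $\bS$ of $\GL_n(K)$ with $[G:G\cap\bS]\le\kappa$ are closed under finite intersections. So there is a least one, which we denote by $\bS^\kappa$. By minimality it is connected and normalized by $G$. For a subfield $L$ and a matrix $g$, let $L(g)$ be the field generated over $L$ by the entries of $g$, and let $\td(g/L)$ be its transcendence degree over $L$.

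\begin{lemma}\label{gen}
For every subfield $L\subseteq K$ with $|L|\le\kappa$ there is $h\in G\cap\bS^\kappa$ with $\td(h/L)\ge\dim\bS^\kappa$. Thus, if $\bS^\kappa$ is defined over $L$, then $G$ contains a generic point of $\bS^\kappa$ over $L$.
\end{lemma}

\begin{proof}
Call a subfield small if it has cardinality at most $\kappa$. The number $\max_{g\in G}\td(g/L)$ does not increase when $L$ grows. Let $d$ be its least value on small fields, attained at an algebraically closed small field $L_0$.

For every small $L\supseteq L_0$ there is $h\in G$ with $\td(h/L)=\td(h/L_0)=d$. This $h$ is generic over $L$ in an irreducible $d$-dimensional variety $W\subseteq\GL_n(K)$ defined over $L_0$. There are at most $\kappa$ such varieties, and a compositum of $\kappa$ small fields is small. Consequently a single $W$ contains, for every small $L\supseteq L_0$, an element of $G$ generic in $W$ over $L$.

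Given $g\in G$, choose $h\in G$ generic in $W$ over $L_0(g)$. Then $gh$ is generic in $gW$ over $L_0(g)$. The locus of $gh$ over $L_0$ therefore contains $gW$. This locus is irreducible and has dimension at most $d$, so it equals $gW$. Hence all the varieties $gW$, $g\in G$, are defined over $L_0$, and there are at most $\kappa$ of them. It follows that the stabilizer of $W$ under left translation contains $\bS^\kappa$. Thus $\dim\bS^\kappa\le d$.

Finally, enlarge the given $L$ to a small field containing $L_0$ and the entries of a set of left coset representatives of $G\cap\bS^\kappa$ in $G$. Take $h'\in G$ of transcendence degree $d$ over this field. If $g$ represents its coset, then $h=g^{-1}h'$ is as required.
\end{proof}

\section{The countable case}\label{s4}

\begin{proof}[Proof of Proposition \ref{p1}]
List $H$ as $h_0=1,h_1,h_2,\dots$, allowing repetitions. Let $\Gamma_m$ be the disjoint union of the following patterns, each of girth greater than $(m+1)^m$.
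\begin{enumerate}
\item[(a)] Take the incidence graph of an $(m+1)$-uniform hypergraph given by Theorem B for $m$ colors. Orient the edges from each hyperedge to its $m+1$ vertices, and label them $h_0,\dots,h_m$.
\item[(b)] For each $i\le m$ take a graph from Theorem C. By Petersen's theorem, a regular graph of positive even degree has a spanning $2$-regular subgraph. Label the edges of such a subgraph by $h_i$ and all other edges by $1$. Orient the edges arbitrarily.
\end{enumerate}
Suppose that we are given assignments in $G$ whose errors tend to $1$.

{\it Flows.} Let $X$ be a $G$-flow, $x_0\in X$, $\delta$ a continuous pseudometric on $X$, and $\varepsilon>0$. Partition $X$ into finitely many cells of diameter less than $\varepsilon$. For large $m$ there are at most $m$ cells and, by compactness, every error $t$ of the assignment $a$ of $\Gamma_m$ satisfies $\delta(tx,x)<\varepsilon$ for all $x\in X$.

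Color each vertex $v$ of the hypergraph by the cell containing $a_vx_0$. Let $u$ be a monochromatic hyperedge and put $z=a_ux_0$. By (\ref{err}), there are errors $t_0,\dots,t_m$ such that all the points $t_ih_iz$ lie in one cell. Since $h_0=1$, we get
\[
\delta(h_iz,z)\le3\varepsilon\qquad(i\le m).
\]
As $i$, $\delta$ and $\varepsilon$ vary, the closed sets defined by these inequalities have the finite intersection property. A point in their intersection is fixed by $H$.

{\it Representations.} Let $\pi$ be a continuous unitary representation of $G$, $\xi$ a vector, $h\in H$ and $\varepsilon>0$. For large $m$, every error $t$ satisfies $\|\pi(t)\xi-\xi\|\le\varepsilon$, and $\Gamma_m$ contains a graph of type (b) for $h$. Let this graph have $r$ vertices, and put $f(v)=\pi(a_v^{-1})\xi$ on it. For an edge $e$ from $u$ to $v$, (\ref{err}) gives
\begin{equation}\label{len}
\bigl|\,\|f(v)-f(u)\|-\|\pi(c_e)\xi-\xi\|\,\bigr|\le\varepsilon.
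\end{equation}
Let $\bar f$ be the mean of $f$ and $S=\sum_v\|f(v)-\bar f\|^2$. The eigenvalue bound, applied to each coordinate of $f$, gives
\[
\sum_{\text{edges }uv}\|f(u)-f(v)\|^2\ge(14-2\sqrt{13})S\ge6S.
\]
The $r$ edges of the $2$-regular subgraph contribute at most $4S$ to this sum. By (\ref{len}), the other $6r$ edges contribute at most $6r\varepsilon^2$. Hence $S\le3r\varepsilon^2$, and some edge $uv$ of the $2$-regular subgraph satisfies $\|f(u)-f(v)\|^2\le12\varepsilon^2$. By (\ref{len}) again, $\|\pi(h)\xi-\xi\|\le5\varepsilon$. Thus $\pi(h)$ is the identity.
\end{proof}

\begin{pro}\label{p2}
Let $N$ be an irreducible subgroup of a countable group $G$. For $m\ge1$ let $D_m$ be a verbally dense subset of $N$ and let $\Gamma_m$ be a pattern over $N$ of girth greater than $2^m$. Then there are assignments of $\Gamma_m$ with values in $D_m$, and a metrizable group topology on $G$, such that the sets $T_m$ of errors tend to $1$.
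\end{pro}

\begin{proof}
Write $G$ as the union of finite sets $F_1\subseteq F_2\subseteq\cdots$ containing $1$. Once $T_1,\dots,T_m$ have been chosen, define finite sets $U^m_j$ by $U^m_{m+1}=\{1\}$ and
\begin{equation}\label{rec}
U^m_j=T_j\cup T_j^{-1}\cup\bigcup_{g\in F_j}g\,U^m_{j+1}U^m_{j+1}\,g^{-1}\qquad(j=m,\dots,1).
\end{equation}
We choose the assignments inductively so that
\begin{equation}\label{sep}
U^m_j\cap F_j=\{1\}\qquad(1\le j\le m+1).
\end{equation}
This is trivial for $m=0$. Suppose it holds for $m-1$. Run the recursion (\ref{rec}) with a set of variables $t_e$, indexed by the edges of $\Gamma_m$, in place of $T_m$. For each $j\le m$ this produces a finite set $\mathcal W_j$ of words over $G$. Each $w\in\mathcal W_j$ involves at most $2^{m-j}$ variables, and $w(1,\dots,1)\in U_j^{m-1}$.

Condition (\ref{sep}) is the finite system of inequations
\[
w\bigl((t_e)_e\bigr)\ne g\qquad(j\le m,\ w\in\mathcal W_j,\ g\in F_j\setminus\{1\}).
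\]
By (\ref{err}) we regard them as inequations in the unknowns $a_v$. Fix one of them. The edges occurring in it form a forest. By (\ref{forest}), some assignment in $N$ has error $1$ on all these edges. By the inductive hypothesis, this assignment satisfies the chosen inequation. Lemma \ref{many} now gives an assignment in $D_m$ satisfying the whole system.

The sets $U_j^m$ increase with $m$. Put $U_j=\bigcup_{m\ge j}U_j^m$. These sets are symmetric, contain $1$, and satisfy
\[
gU_{j+1}U_{j+1}g^{-1}\subseteq U_j\quad(g\in F_j),\qquad U_j\cap F_j=\{1\},\qquad T_j\subseteq U_j.
\]
So they form a decreasing neighborhood base at $1$ of a Hausdorff group topology in which $T_m$ tends to $1$. This topology is first countable and hence metrizable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
{\it Necessity.} In every Hausdorff group topology, $G^0$ is an open normal subgroup of finite index, so $\mathbf n(G)\subseteq G^0$. By definition, the finite-dimensional unitary representations of $G/\mathbf n(G)$ separate its points.

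{\it Sufficiency.} Since $G/H$ is countable and MAP, $H$ is the kernel of a homomorphism $b$ from $G$ to a compact metrizable group. Fix a bi-invariant metric $\delta$ on that group, and put
\[
D_m=\{g\in G^0:\delta(b(g),1)<1/m\}.
\]
Finitely many translates of $D_m$ by elements of $G^0$ cover $G^0$. By irreducibility, $D_m$ is verbally dense in $G^0$.

Take the patterns over $H$ from Proposition \ref{p1}, and apply Proposition \ref{p2} with $N=G^0$. We obtain sets $T_m$ of errors tending to $1$ in a metrizable group topology $\sigma$. All labels lie in $\ker b$, so $\delta(b(t),1)<2/m$ for $t\in T_m$. Hence $T_m$ also tends to $1$ in the metrizable group topology $\tau_1$ generated by $\sigma$ and $b$. Let $\tau_2\supseteq\tau_1$ be the finest group topology in which $T_m$ tends to $1$.

For both $\tau_1$ and $\tau_2$, Proposition \ref{p1} gives the assertions about flows and representations. In particular, $H\subseteq\mathbf n(G)$. The continuity of $b$ and the Peter--Weyl theorem give the reverse inclusion.

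It remains to check that $\tau_2$ is complete. Let $Y$ be the disjoint union of the discrete set $G$ and the $\tau_2$-compact set $\{1\}\cup\bigcup_mT_m$. The free topological group on $Y$ is a $k_\omega$-space \cite{MMO}. By maximality of $\tau_2$, the group $(G,\tau_2)$ is its quotient. Thus $(G,\tau_2)$ is a Hausdorff $k_\omega$-group, and such groups are complete \cite{HM}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Apply Theorem \ref{t3} with $H=G^0=G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Each of (3) and (4) implies (2), and (2)$\Rightarrow$(1)$\Rightarrow$(5). If (5) holds, then $G$ is irreducible by Theorems \ref{ta1} and \ref{ta2}. Theorem \ref{t1} gives (3). It also gives (4), by Lemma \ref{perm}, on taking the two-sided completion of the metrizable topology.

The counterexample is a variant of P.~Hall's center-by-metabelian groups \cite{Ha}. Let $V$ be the rational vector space with basis $(e_s)_{s\in\mathbb Q}$. Define an alternating bilinear form by $\beta(e_s,e_t)=t-s$ if $|t-s|=1$, and $\beta(e_s,e_t)=0$ otherwise. Let $N=V\times\mathbb Q$ with the product
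\[
(v,c)(v',c')=(v+v',\,c+c'+\beta(v,v')).
\]
Let $\mathbb Q$ act on $N$ by shifting the basis. Put $G=N\rtimes\mathbb Q$, and let $p:G\to\mathbb Q$ be the projection. The group $G$ is generated by copies of $\mathbb Q$, so it has no proper subgroup of finite index.

Put $a=(e_0,0)$. Then $xax^{-1}$ fails to commute with $a$ exactly when $p(x)=\pm1$. Hence $p^{-1}(\{-1,1\})$ is verbally open. So is its translate $p^{-1}(\{1,3\})$, and therefore so is $p^{-1}(1)$. Thus $N$ is open in every Hausdorff group topology, and all characters of $G/N$ are continuous. So (1) fails. The derived length of $G$ is at most three, and it is exactly three by the first part of the theorem.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{c2} and \ref{c3}]
The Zariski closure of $\mathrm{SL}_n(\mathbb Z)$ is the connected group $\mathrm{SL}_n$. A finitely generated torsion-free nilpotent group embeds in a unitriangular group over $\mathbb Q$, where all Zariski closed subgroups are connected. These groups are irreducible by Theorem \ref{ta1}. A directed union of irreducible groups is irreducible: given finitely many words, pass to a member containing their coefficients and a non-solution of each. Corollary \ref{c2} follows from Theorem \ref{t1} by completion. Corollary \ref{c3} follows from Theorems \ref{t2} and \ref{ta1}(3).
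\end{proof}

\section{The uncountable case}\label{s5}

We first topologize a countable field.

\begin{pro}\label{field}
Let $k$ be a countable algebraically closed field and let $H\ne\{1\}$ be a subgroup of $\GL_n(k)$ with connected Zariski closure. Then $k$ has a metrizable ring topology whose completion $\kk$ satisfies the following:
\begin{enumerate}
\item $\kk$ is an uncountable algebraically closed Polish field;
\item $H$ has property {\rm(E)} as a subgroup of $\GL_n(\kk)$;
\item $\bS(k)$ is dense in $\bS(\kk)$ for every connected linear algebraic group $\bS$ over $k$.
\end{enumerate}
\end{pro}

\begin{proof}
Enumerate $k$ as $y_1=0,y_2,\dots$, and take the patterns $\Gamma_m$ over $H$ from Proposition \ref{p1}.

{\it Step 1. Finite stages.} For $m\ge1$ we construct finite symmetric sets
\[
0\in A_m^m\subseteq\dots\subseteq A_m^0\subseteq k.
\]
Put $A_m^j=\{0\}$ for $j>m$, and $B_m=\{y_1,\dots,y_m\}+A_1^0+\dots+A_{m-1}^0$. For $1\le j\le m$ we require the following.
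\begin{enumerate}
\item[(a)] If $a,a'\in A_m^j$ and $b\in B_m$, then $a+a'$, $aa'$ and $ba$ lie in $A_m^{j-1}$.
\item[(b)] Let $P$ be a polynomial of degree $d$, $1\le d\le m$, with coefficients in $B_m$. Let $D$ be a polynomial of degree at most $d$ with coefficients in $A_m^j$. Then $P+D$ has degree $d$, and its roots can be paired with those of $P$, counting multiplicities, so that the differences lie in $A_m^{j-1}$.
\item[(c)] $A_m^0\cap B_m=\{0\}$.
\item[(d)] For some assignment of $\Gamma_m$ in $H$, all entries of the matrices $t_e-1$ lie in $A_m^m$.
\end{enumerate}

We first construct such sets in a field of algebraic functions. Let $\bH$ be the Zariski closure of $H$, and let $V$ and $E$ be the sets of vertices and edges of $\Gamma_m$. Let $R$ be the coordinate ring of the irreducible variety $\bH^E$. For $I\subseteq E$, let $R_I\subseteq R$ be the coordinate ring of $\bH^I$. By the extension theorem for places, evaluation at $(1,\dots,1)$ extends to a homomorphism $\pi:\mathcal O\to k$, where $\mathcal O\supseteq R$ is a valuation ring of an algebraic closure of the fraction field of $R$, and $\ker\pi$ is its maximal ideal.

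Let $X_e$, $e\in E$, be the coordinate matrices on $\bH^E$. Let $\mathcal A^m\subseteq\ker\pi$ consist of $0$, the entries of the matrices $X_e-1$, and their negatives. Suppose that a finite set $\mathcal A^j\subseteq\ker\pi$ has been defined. If $P,D$ are as in (b), with $\mathcal A^j$ in place of $A_m^j$, then the leading coefficient of $P+D$ is a unit of $\mathcal O$. So its roots $z_1,\dots,z_d$ lie in $\mathcal O$, and $\pi(z_1),\dots,\pi(z_d)$ are the roots of $P$. Let $\mathcal A^{j-1}$ consist of all these differences $z_i-\pi(z_i)$, the elements required by (a), and their negatives. It is a finite subset of $\ker\pi$ containing $\mathcal A^j$.

Each operation uses at most $m+1$ elements of the preceding set. Hence every element of $\mathcal A^0$ is algebraic over some $R_I$ with $|I|\le(m+1)^m$. Such an $I$ is a forest.

Now we specialize. Let $Z$ be the finite set of elements $(\alpha-b)^{\pm1}$ with $\alpha\in\mathcal A^0\setminus\{0\}$ and $b\in B_m$. Here $\alpha\ne b$, because $\pi(\alpha)=0$ and $\pi$ fixes $k$. Each $z\in Z$ is integral over $R_I[1/q_z]$ for some forest $I$ and some nonzero $q_z\in R_I$. Let $t:\bH^V\to\bH^E$ be the error map. By (\ref{forest}), its projection to $\bH^I$ is surjective, so $q_z\circ t\ne0$. Since $H^V$ is dense in the irreducible variety $\bH^V$, there is $a\in H^V$ with $q_z(t(a))\ne0$ for all $z\in Z$.

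Evaluation at $t(a)$ is thus defined on $R'=R[1/\prod_zq_z]$. Since $k$ is algebraically closed, it extends to a homomorphism $\sigma:R'[Z]\to k$ of this integral extension. Put $A_m^j=\sigma(\mathcal A^j)$. Conditions (a) and (d) are immediate. Condition (c) holds because the elements $\alpha-b$ are units of $R'[Z]$. By (c) and symmetry, the degree in (b) cannot drop. Applying $\sigma$ to the factorization of $P+D$ gives the rest of (b).

{\it Step 2. The topology.} Let $U_j$ be the set of finite sums $\sum_ma_m$ with $a_m\in A_m^j$. The partial sums $a_{<m}=\sum_{i<m}a_i$ lie in $B_m$. By (a), $U_j+U_j\subseteq U_{j-1}$, and $y_iU_j\subseteq U_{j-1}$ for $j\ge i$. The identity
\[
\Bigl(\sum_ma_m\Bigr)\Bigl(\sum_ma'_m\Bigr)=\sum_m(a_ma'_{<m}+a_{<m}a'_m+a_ma'_m)
\]
gives $U_jU_j\subseteq U_{j-3}$ for $j\ge3$. So the $U_j$ form a base at $0$ of a ring topology.

Suppose that $0\ne y_i=\sum_ma_m\in U_i$, and let $a_m$ be the last nonzero term. Then $m\ge i$ and $a_m=y_i-a_{<m}\in B_m$, contrary to (c). Thus the topology is Hausdorff, and its completion $\kk$ is a commutative Polish ring.

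{\it Step 3. Roots. Let polynomials $P_l\in k[X]$ of degree at most $d$ converge coefficientwise to $P\in\kk[X]$ of degree $d\ge1$. Then $P=b\prod_{i=1}^d(X-\rho_i)$ in $\kk[X]$. Moreover, along a subsequence, each $\rho_i$ is a limit of roots of the $P_l$ in $k$.}

Pass to a subsequence for which $P_{l+1}-P_l$ has coefficients in $U_l$. Write this difference as a finite sum $\sum_mD_{l,m}$, where $D_{l,m}$ has degree at most $d$ and coefficients in $A_m^l$. In particular, $D_{l,m}=0$ for $l>m$. For $1\le l\le\infty$ put
\[
P_{l,r}=P_1+\sum_{m\le r}\sum_{i<l}D_{i,m}.
\]
Then $P_{l,r}=P_{\infty,r}$ for $l>r$. For fixed finite $l$, we have $P_{l,r}=P_l$ when $r$ is large.

By (a), $A_m^{j+1}+A_m^{j+2}+\cdots\subseteq A_m^j$ for $j\ge0$. Hence for each $j\ge1$ there is $r_j\ge\max(j,d)$ such that, for all $r\ge r_j$ and all $l$,
\begin{equation}\label{inc}
P_{l,r-1}\text{ has coefficients in }B_r,\qquad P_{l,r}-P_{l,r-1}\text{ has coefficients in }A_r^j.
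\end{equation}
Indeed, it is enough that the coefficients of $P_1$ be among $y_1,\dots,y_{r_j}$ and that $D_{i,r}=0$ for $i\le j$ and $r\ge r_j$. For the same $r$, the difference $P_{\infty,r}-P_{j+1}$ has coefficients in $U_j$. Thus $P_{\infty,r}\to P$, and $P_{\infty,r}$ has degree $d$ for large $r$.

For each large $r$, apply (b) with the largest $j\le r$ for which (\ref{inc}) holds. This numbers the roots $\rho_{i,r}$ of $P_{\infty,r}$ so that, for every $j$, we have $\rho_{i,r}-\rho_{i,r-1}\in A_r^{j-1}$ for all large $r$. By the definition of $U_{j-1}$, these $d$ sequences are Cauchy. Their limits $\rho_i$ give the factorization of $P$.

Finally, fix $j$, a large $r\ge r_j$, and a finite $l>r$. Apply (b) successively to $P_{\infty,r}=P_{l,r},P_{l,r+1},\dots$, until $P_l$ is reached. We find that $P_l$ has a root in $\rho_{i,r}+U_{j-1}$. This proves the last assertion of Step 3.

{\it Step 4. Conclusion.} Applying Step 3 to $xX-1$ shows that every nonzero $x\in\kk$ is invertible. Applying it to arbitrary polynomials shows that $\kk$ is algebraically closed. Inversion is continuous, because a group with a Polish topology and continuous multiplication is a topological group (see \cite[Section 9]{Ke}). Assertion (2) follows from (d) and Proposition \ref{p1}. Since $H\ne\{1\}$, it follows that $\kk$ is not discrete. By the Baire theorem it is uncountable.

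For (3), we may assume $\dim\bS>0$. Some nonempty Zariski open set $O\subseteq\bS$ is isomorphic over $k$ to an open subset of a hypersurface $Q(Y_1,\dots,Y_d,X)=0$ with $Q$ monic in $X$. Given a $\kk$-point of this hypersurface, approximate its first $d$ coordinates by elements of $k$, and then its last coordinate by Step 3. Thus $O(k)$ is dense in $O(\kk)$. Finitely many translates of $O$ by elements of $\bS(k)$ cover $\bS$, and (3) follows.
\end{proof}

Call a Borel probability measure on $\bS(\kk)$ \emph{diffuse} if it vanishes on every proper closed subvariety defined over $\kk$. We use the following case of the Lusin--Novikov theorem \cite[18.10]{Ke}: a finite-to-one continuous surjection between Polish spaces has a Borel section.

\begin{lemma}\label{diff}
Let $\bS$ be a connected linear algebraic group over $k$. Every neighborhood of $1$ in $\bS(\kk)$ carries a diffuse measure.
\end{lemma}

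\begin{proof}
Choose a nonatomic Borel probability measure $\nu$ on $\kk$, and put $d=\dim\bS$. By Fubini's theorem, $\nu^d$ vanishes on proper subvarieties of $\kk^d$. Noether normalization gives a finite surjective morphism $\bS\to\mathbb A^d$. Push $\nu^d$ forward by a Borel section of the induced map on $\kk$-points. The resulting measure is diffuse, since the image of a proper subvariety of $\bS$ has dimension less than $d$. Some left translate of the given neighborhood has positive measure. Restrict to it, normalize, and translate back.
\end{proof}

For a probability space $\Omega$ and a Polish group or ring $T$, let $L^0(\Omega,T)$ denote the measurable maps $\Omega\to T$ modulo null sets. With convergence in measure, it is a metrizable topological group or ring. If a Polish group $T$ has (E), then so does $L^0(\Omega,T)$. This follows from Lemma \ref{perm}, since the simple functions form a dense directed union of finite powers of $T$.

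\begin{proof}[Proof of Theorem \ref{t4}]
We may assume that $K$ is algebraically closed and $G\ne\{1\}$.

{\it Step 1. A finite filtration.} The groups $\bS^\kappa$ of Lemma \ref{gen} decrease as $\kappa$ grows, and they are trivial for $\kappa\ge|G|$. So they take finitely many values
\[
\bS_0\supsetneq\bS_1\supsetneq\dots\supsetneq\bS_s=\{1\},
\]
first attained at cardinals $\aleph_0=\kappa_0<\kappa_1<\dots<\kappa_s$.

The group $G$ has a countable Zariski dense subset, because in each degree the polynomials vanishing on $G$ are determined by finitely many points. Hence we can choose a countable Zariski dense subgroup $G_0$ with $G=G_0(G\cap\bS_0)$. Choose a countable algebraically closed subfield $k=K_0$ containing the entries of $G_0$, over which all the $\bS_i$ are defined.

For $i=1,\dots,s$ we choose subgroups $G_i\supseteq G_{i-1}$ of $G$ and subfields $K_i\supseteq K_{i-1}$ of $K$, all of cardinality at most $\kappa_i$, as follows. By Lemma \ref{gen}, there are elements $h_\alpha\in G\cap\bS_{i-1}$, $\alpha<\kappa_i$, such that
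\begin{equation}\label{ind}
h_\alpha\text{ is generic in }\bS_{i-1}\text{ over }K_{i-1}(h_\beta:\beta<\alpha).
\end{equation}
Here the lemma is applied with $\kappa=\max(\kappa_{i-1},|\alpha|)<\kappa_i$. Let $G_i$ contain these elements and satisfy $G=G_i(G\cap\bS_i)$. Let $K_i$ be generated over $K_{i-1}$ by the entries of $G_i$. Then $G_s=G$ and
\begin{equation}\label{prod}
G_i=G_{i-1}(G_i\cap\bS_{i-1}),
\end{equation}
where the second factor is normal in $G_i$.

Apply Proposition \ref{field} to the block diagonal group $G_0\times\bS_0(k)\times\dots\times\bS_s(k)$. By Lemma \ref{perm}, the subgroup $G_0$ of $\GL_n(\kk)$ and all the groups $\bS_i(\kk)$ have (E).

{\it Step 2. The inductive claim.} We construct $k$-algebra homomorphisms
\[
\varphi_i:K_i\to L^0(\Omega_i,\kk),\qquad\Omega_i=[0,1]^{J_i},\quad|J_i|\le\kappa_i,
\]
such that the subgroup $\varphi_i(G_i)$ of $L^0(\Omega_i,\GL_n(\kk))$ has (E). Here $\Omega_i$ carries the product measure, and $\varphi_i$ is applied to matrices entrywise. Since $K_s$ is a field, $\varphi_s$ is injective, so this will prove the theorem. For $i=0$ take $J_0=\emptyset$ and the inclusion $k\subseteq\kk$.

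We will use two ways of extending a $k$-algebra homomorphism $\varphi:M\to L^0(\Omega,\kk)$ defined on a field $M$.

(i) Let $z$ be algebraic over $M$, with minimal polynomial $P$. By the Lusin--Novikov theorem, a root of a monic polynomial over $\kk$ can be chosen as a Borel function of its coefficients. So $\varphi(P)$ has a root in $L^0(\Omega,\kk)$, and $\varphi$ extends to $M(z)=M[X]/(P)$. By Zorn's lemma, $\varphi$ extends to every algebraic extension of $M$.

(ii) Let $h$ be generic over $M$ in a connected linear algebraic group $\bS$ defined over $k$. Let $u,\xi\in L^0(\Omega,\bS(\kk))$, where $\xi$ has a diffuse law and is independent of the $\sigma$-algebra generated by $u$ and $\varphi(M)$. Then $\varphi$ extends to $M(h)$ with $\varphi(h)=u\xi$.

Indeed, $M(h)$ is the fraction field of $M\otimes_kk[\bS]$. Write a nonzero element of this ring as $\sum_lb_l\otimes p_l$, with nonzero $b_l$ and linearly independent $p_l$. Each $\varphi(b_l)$ is invertible. Hence $\sum_l\varphi(b_l)(\omega)p_l$ is a nonzero regular function on $\bS$ over $\kk$ for almost all $\omega$. By independence and Fubini's theorem, its value at $u(\omega)\xi(\omega)$ is nonzero almost everywhere. Thus the homomorphism $M\otimes_kk[\bS]\to L^0(\Omega,\kk)$ given by $\varphi$ and $u\xi$ sends nonzero elements to units, and it extends to the fraction field.

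{\it Step 3. The inductive step.} Suppose that $\varphi_{i-1}$ is given. Put $\bS=\bS_{i-1}$, and let the $h_\alpha$ be as in (\ref{ind}). Choose a transcendence basis $Y$ of $K_i$ over $K_{i-1}(h_\alpha:\alpha<\kappa_i)$. Then $h_\alpha$ remains generic over $K_{i-1}(Y)(h_\beta:\beta<\alpha)$. Let $J_i$ be the disjoint union of $J_{i-1}$, $Y$ and $\kappa_i$, and regard $\varphi_{i-1}$ as taking values in $L^0(\Omega_i,\kk)$.

First extend $\varphi_{i-1}$ to $K_{i-1}(Y)$, sending each $y\in Y$ to a function of the coordinate $y$ with nonatomic law. This is possible by (ii) for the additive group.

Consider the $\bS(k)$-valued functions on $\Omega_i$ that depend on finitely many coordinates and are constant on the cells of a finite dyadic grid. There are at most $\kappa_i$ of them, and they are dense in $L^0(\Omega_i,\bS(\kk))$. List all pairs consisting of such a function and a positive integer as $(u_\alpha,r_\alpha)$, $\alpha<\kappa_i$, with each pair repeated cofinally often. Replace $u_\alpha$ by the constant $1$ whenever it depends on a coordinate $\beta\in\kappa_i$ with $\beta\ge\alpha$. Every pair still occurs.

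Fix a compatible left invariant metric on $\bS(\kk)$. By Lemma \ref{diff}, there is a function $\xi_\alpha$ of the coordinate $\alpha$ which has a diffuse law and takes values within distance $1/r_\alpha$ of $1$. Using (ii) and transfinite induction, extend the homomorphism so that $h_\alpha\mapsto u_\alpha\xi_\alpha$. The independence condition holds because neither $u_\alpha$ nor any value defined earlier depends on the coordinate $\alpha$. Finally, extend to $K_i$ by (i). This defines $\varphi_i$.

Since $\bS$ is defined over $k$, the group $\varphi_i(G_i\cap\bS)$ lies in $L^0(\Omega_i,\bS(\kk))$. It contains all the $u_\alpha\xi_\alpha$, so it is dense there and has (E). The topology on $G_{i-1}$ has not changed. By (\ref{prod}) and Lemma \ref{perm}(3), $\varphi_i(G_i)$ has (E).
\end{proof}

\begin{rem}
For uncountable linear groups, Theorem \ref{t4} gives only a sufficient condition. A linear group may be irreducible while its Zariski closure in a given representation is disconnected. We do not know whether every uncountable irreducible linear group admits a MinAP topology. Questions 1--3 also remain open for arbitrary countable groups. The example in Theorem \ref{t2} shows that a general answer must involve more than subgroups of finite index.
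\end{rem}

\end{document}
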